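\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,epigraph}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title{\vspace{-\baselineskip}\sffamily\bfseries Hilbert's tenth problem via S\'ark\"ozy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
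We give a short proof of the theorem of Koymans and Pagano that Hilbert's tenth problem is undecidable over every infinite finitely generated ring. The earlier proofs construct rank stable abelian varieties from linear patterns of primes in number fields. We show that no such patterns are needed. It is enough to know that a subset of $\{1, \dots, N\}$ of density at least $C(\log N)^{-3/5}$ has two elements differing by an $\ell$-th power, and we include a proof of this classical fact.
\end{abstract}

\epigraph{\emph{It is an error to believe that rigor in the proof is the enemy of simplicity.}}{David Hilbert}

\section{Introduction}
\subsection{History of the problem}
Hilbert's tenth problem for a commutative ring $R$ asks for an algorithm that decides whether polynomial equations over $R$ have a solution in $R$. For $R = \Z$ there is none, by Davis--Putnam--Robinson \cite{DPR} and Matiyasevich \cite{Ma}. Denef and Lipshitz \cite{DL} conjectured that $\Z$ is Diophantine over the ring of integers $O_K$ of any number field $K$, meaning that it is a projection of the solution set of polynomial equations over $O_K$. Denef \cite{Denef} proved this for totally real $K$. Work of Poonen \cite{Poonen}, Cornelissen--Pheidas--Zahidi \cite{CPZ}, Shlapentokh \cite{Shl} and Mazur--Rubin--Shlapentokh \cite{MRS} reduced the general case to finding, for each quadratic extension $L/K$, an abelian variety $A/K$ with
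\begin{equation}
\label{eStable}
\rk A(L) = \rk A(K) > 0.
\end{equation}
Mazur--Rubin \cite{MR} found such $A$ on the assumption that Tate--Shafarevich groups are finite.

Koymans--Pagano \cite{KP} gave the first unconditional proof of the conjecture. They combine $2$-descent with Kai's number field version \cite{Kai} of the Green--Tao--Ziegler theorem. Alp\"oge--Bhargava--Ho--Shnidman \cite{ABHS} then found a much shorter proof, the simplest that we know of. It has two substantial inputs: a theorem of Yu \cite{Yu} on Selmer groups of twists, and the solubility of a linear equation in three primes of a number field subject to congruence conditions. The latter comes from \cite{Kai}, or from an adaptation of Mitsui's extension \cite{Mitsui} of Vinogradov's method. A third proof, by Zywina \cite{Zywina}, uses three-term progressions of primes and again appeals to \cite{Kai}. These proofs are surveyed in \cite{KPsurvey}.

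Very recently, undecidability was announced over $\Q$ \cite{OAI}, and a Diophantine definition of $\Z$ was announced over every number field \cite{NF}. The second result is stronger than those considered here, but for general number fields it rests on an announced proof of the $abc$ conjecture.

\subsection{Our results}
We give a new proof of the two main theorems of \cite{KP}.

\begin{theorem}
\label{tMain1}
Hilbert's tenth problem is undecidable over every infinite commutative ring that is finitely generated over $\Z$.
\end{theorem}

\begin{theorem}
\label{tMain2}
For every number field $K$, the subset $\Z$ of $O_K$ is Diophantine.
\end{theorem}

Like the earlier authors, we quote the reduction of these theorems to \eqref{eStable}. Our proof of \eqref{eStable} uses only standard material: the Mordell--Weil theorem, descent by an isogeny together with local duality, class field theory, and the classical bounds for Weyl sums and Gauss sums over $\Z$. About the distribution of primes we use only the Chebotarev density theorem, without an error term. In particular, we need no exponential sums over primes, no Siegel--Walfisz theorem and no circle method over a number field. We also prove directly the case of Yu's theorem that we require.

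As in \cite{ABHS}, the variety $A$ may have dimension greater than one. So we do not recover the rank stability results for elliptic curves in \cite{KP, Zywina}, which Theorems \ref{tMain1} and \ref{tMain2} do not require.

\subsection{Additive combinatorics}
We start from the construction of \cite{ABHS}, in slightly different coordinates. One may assume that $K$ contains the $\ell$-th roots of unity for some prime $\ell = 2g + 1$. Let $J_t$ be the Jacobian of
\[
C_t : y(y + t) = x^\ell.
\]
If $t = (b - a)(ab)^g$, then $C_t$ has the point $(ab, a(ab)^g)$, which usually has infinite order in $J_t$. The growth of the rank of $J_t$ in $L/K$ is bounded by a Selmer group, and this group vanishes for some value $t = \kappa$. The key observation of \cite{ABHS} is that primes inert in $L$ are \emph{silent}: multiplying $\kappa$ by such primes does not disturb this vanishing, provided that finitely many local conditions are respected. The authors of \cite{ABHS} therefore make all three of $a$, $b$ and $b - a$ equal to inert primes, up to fixed factors.

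Our idea is to treat $b - a$ differently. The curve $C_t$ depends on $t$ only modulo $\ell$-th powers. Hence it suffices to solve
\begin{equation}
\label{eIdea}
b - a = \kappa c z^\ell,
\end{equation}
where $a, b, c$ are products of any number of inert primes and $z$ is an \emph{arbitrary} positive integer. For fixed $c$, equation \eqref{eIdea} is invariant under translating $a$ and $b$ together. It can therefore be solved with $a$ and $b$ in any set that is large enough, however that set is distributed. Moreover, it is a problem about the cosets of $\kappa c \Z$ in $O_K$, and so about subsets of $\Z$. This is the setting of the Furstenberg--S\'ark\"ozy theorem \cite{Fur, Sar}.

Half of the primes are inert, so their products have density about $(\log N)^{-1/2}$. Any bound $(\log N)^{-\theta}$ with $\theta > 1/2$ in S\'ark\"ozy's theorem is thus sufficient. The local conditions are supplied by the pigeonhole principle, because they only ask that $a$, $b$ and $c$ lie in the same one of finitely many classes.

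\subsection{Layout of the paper}
Section \ref{sRed} reduces the main theorems to Theorem \ref{tRelative}. Section \ref{sBackground} recalls descent on $J_t$, and Section \ref{sSelmer} introduces the Selmer group. We prove Theorem \ref{tRelative} in Section \ref{sProof}. Appendix \ref{sApp} proves the form of S\'ark\"ozy's theorem that we use.

\section{Initial reductions}
\label{sRed}
The following three results predate \cite{KP}.

\begin{lemma}[{\cite{Eis}}]
\label{lEis}
Theorem \ref{tMain2} implies Theorem \ref{tMain1}.
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.8]{MRS}}]
\label{lQuadratic}
If $O_K$ is Diophantine over $O_L$ for every quadratic extension $L/K$ of number fields, then Theorem \ref{tMain2} holds.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.1]{MRS}}]
\label{lMRS}
Let $L/K$ be an extension of number fields. If some abelian variety $A/K$ satisfies \eqref{eStable}, then $O_K$ is Diophantine over $O_L$.
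\end{lemma}

Here is the statement that occupies the rest of the paper.

\begin{theorem}
\label{tRelative}
Let $\ell$ be an odd prime, let $K$ be a number field containing a primitive $\ell$-th root of unity $\zeta$, and let $L/K$ be a quadratic extension. Then there is $t \in K^\ast$ such that the Jacobian $J_t$ of $y(y + t) = x^\ell$ satisfies $\rk J_t(L) = \rk J_t(K) > 0$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{tRelative} implies Theorems \ref{tMain1} and \ref{tMain2}]
We argue as in \cite{MRS, ABHS}. Let $L_0/K_0$ be a quadratic extension of number fields, and take an odd prime $\ell$ unramified in $L_0$. Put $K := K_0(\zeta)$ and $L := L_0(\zeta)$. Then $L = K \otimes_{K_0} L_0$ is quadratic over $K$. Take $J_t$ as in Theorem \ref{tRelative}, and let $A$ be its Weil restriction to $K_0$. We have $A(K_0) = J_t(K)$ and $A(L_0) = J_t(L)$, so $O_{K_0}$ is Diophantine over $O_{L_0}$ by Lemma \ref{lMRS}. Now apply Lemmas \ref{lQuadratic} and \ref{lEis}.
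\end{proof}

\section{Background theory}
\label{sBackground}
Fix $\ell$, $\zeta$ and $L/K$ as in Theorem \ref{tRelative}. Write $\ell = 2g + 1$ and $\Gal(L/K) = \langle \sigma \rangle$. We identify a prime with its normalized valuation. For a prime $w$ of $L$, let $(-, -)_w$ be the $\ell$-th power Hilbert symbol. If $w \nmid \ell$, let $U_w \subseteq L_w^\ast/L_w^{\ast \ell}$ be the subgroup of classes with valuation divisible by $\ell$. It has order $\ell$, and it consists of the unramified classes.

\subsection{The descent map}
For $t \in K^\ast$, let $C_t$ be the smooth projective model of $y(y + t) = x^\ell$. It has genus $g$ and one point $\infty$ at infinity, and we embed it in $J_t$ by $P \mapsto [P - \infty]$. The automorphism $(x, y) \mapsto (\zeta x, y)$ gives an action of $\Z[\zeta]$ on $J_t$, defined over $K$. Put $\phi := 1 - \zeta$. Since $\phi^{2g}$ is $\ell$ times a unit, $\phi$ is an isogeny of degree $\ell$. Its kernel is generated by the rational point $(0, 0)$.

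\begin{lemma}
\label{lDelta}
For each field $k \supseteq K$ there is a homomorphism $\delta: J_t(k) \to k^\ast/k^{\ast \ell}$ with kernel $\phi J_t(k)$. These maps are compatible with $K$-embeddings of fields and have the following properties.
\begin{itemize}
\item[(a)] If $P \in C_t(k)$ is an affine point with $y(P) \neq 0$, then $\delta(P) = y(P)$. In particular, the torsion point $(0, -t)$ maps to the class of $t$.
\item[(b)] If $k = L_w$, then $(\xi, \eta)_w = 1$ for all $\xi, \eta$ in the image of $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Under the principal polarization, the dual of $\phi$ is $1 - \zeta^{-1} = -\zeta^{-1} \phi$, which has the same kernel as $\phi$. So the Weil pairing is a perfect pairing on $J_t[\phi]$, and pairing with $(0, 0)$ identifies $J_t[\phi]$ with $\mu_\ell$. Let $\delta$ be the connecting map $J_t(k) \to H^1(k, J_t[\phi]) \cong k^\ast/k^{\ast \ell}$.

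The divisor of $y$ is $\ell (0, 0) - \ell \infty$. By the usual description of the connecting map \cite[Theorem 2.3]{Schaefer}, $\delta(P)$ is therefore the value of $y h^\ell$ on $P - \infty$, where $h \in k(C_t)^\ast$ is chosen so that $y h^\ell$ has no zero or pole at $P$ or $\infty$. The function $y (x^g/y)^\ell = (1 + t/y)^g$ equals $1$ at $\infty$, so $\infty$ contributes an $\ell$-th power. This gives $(a)$.

By local Tate duality \cite[Chapter I, \S 3]{Milne}, the local images of the connecting maps of an isogeny and of its dual are orthogonal under the cup product. Here the two isogenies differ by an automorphism, so the two images coincide. The cup product is a power of the Hilbert symbol with exponent prime to $\ell$, which gives $(b)$.
\end{proof}

\begin{lemma}
\label{lTorsion}
Suppose that $t \notin K^{\ast \ell}$. If $P \in J_t(K)$ and $\delta(P) \notin \langle t \rangle$, then $P$ has infinite order.
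\end{lemma}

\begin{proof}
The torsion subgroup $G$ of $J_t(K)$ is finite, so $|G/\phi G| = |G[\phi]| = \ell$. Thus $\delta(G)$ has order at most $\ell$. It contains $t$, so it equals $\langle t \rangle$.
\end{proof}

\subsection{Local images}
For a prime $w$ of $L$, put $W_w(t) := \delta(J_t(L_w))$.

\begin{lemma}
\label{lLocal}
The group $W_w(t)$ depends only on the class of $t$ in $L_w^\ast/L_w^{\ast \ell}$. If $w \nmid \ell$, then
\[
W_w(t) =
\begin{cases}
U_w & \textup{if } \ell \mid w(t), \\
\langle t \rangle & \textup{if } \ell \nmid w(t).
\end{cases}
\]
\end{lemma}

\begin{proof}
The isomorphism $C_t \to C_{t u^\ell}$ given by $(x, y) \mapsto (u^2 x, u^\ell y)$ proves the first claim. Now let $w$ have residue characteristic $p \neq \ell$. Then $J_t(L_w)$ is the product of a pro-$p$ group, on which $\phi$ is invertible, and a finite group of order prime to $p$. Hence $|W_w(t)| = |J_t(L_w)[\phi]| = \ell$. If $\ell \nmid w(t)$, then $t$ is a non-trivial element of $W_w(t)$ and so generates it. If $\ell \mid w(t)$, we may assume that $t$ is a unit at $w$. Then $C_t$ has good reduction, so $W_w(t) \subseteq U_w$, and both groups have order $\ell$.
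\end{proof}

\section{Selmer groups under twisting}
\label{sSelmer}
For non-zero $t \in O_K$, let $S(t)$ be the set of primes of $K$ dividing $\ell t$, and define
\[
\Sel(t) := \left\{\xi \in L^\ast/L^{\ast \ell} : \sigma(\xi) = \xi^{-1} \text{ and } \xi \in W_w(t) \text{ for all primes } w \text{ of } L\right\}.
\]
This group is finite, since its elements have valuation divisible by $\ell$ at all primes that do not lie above $S(t)$.

\begin{lemma}
\label{lRank}
If $\Sel(t) = 1$, then $\rk J_t(L) = \rk J_t(K)$.
\end{lemma}

\begin{proof}
Let $\Lambda := \{P \in J_t(L) : \sigma P = -P\}$, which is a finitely generated $\Z[\zeta]$-module. If $P \in \Lambda$, then $\delta(P) \in \Sel(t)$, so $P = \phi Q$ for some $Q \in J_t(L)$. Then $2P = \phi(Q - \sigma Q) \in \phi \Lambda$. We also have $\ell P \in \phi \Lambda$, so $P \in \phi \Lambda$. Hence $\Lambda = \phi \Lambda$, and $\Lambda$ is finite. The map $1 - \sigma$ embeds $J_t(L)/J_t(K)$ in $\Lambda$, so the lemma follows.
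\end{proof}

The next lemma expresses the fact, taken from \cite{ABHS}, that inert primes are silent.

\begin{lemma}
\label{lSilent}
Let $t, u \in O_K$ be non-zero, and assume that $u \in K_v^{\ast \ell}$ for all $v \in S(t)$. Let $\xi \in \Sel(tu)$, and let $w$ be a prime of $L$ such that $\sigma w = w$ or $\ell \mid w(u)$. Then $\xi \in W_w(t)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lLocal}. If $w$ lies above $S(t)$, then $W_w(tu) = W_w(t)$. Otherwise $W_w(t) = U_w$. If $\ell \mid w(u)$, then $W_w(tu) = U_w$ as well. If $\sigma w = w$, then $w(\xi) \equiv w(\sigma \xi) \equiv -w(\xi) \bmod \ell$, so $\xi \in U_w$ because $\ell$ is odd.
\end{proof}

\section{Proof of Theorem \ref{tRelative}}
\label{sProof}
\subsection{First steps}
We call a non-zero ideal or element of $O_K$ \emph{silent} if all of its prime factors are inert in $L$.

\begin{mydef}
A non-zero $\kappa \in O_K$ is an \emph{auxiliary twist} if
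\begin{itemize}
\item[$(K1)$] $\kappa$ has valuation $1$ at some prime $\fq_0$ of $K$ that splits in $L$;
\item[$(K2)$] $\Sel(\kappa) = 1$.
\end{itemize}
\end{mydef}

\begin{mydef}
Let $\kappa \in O_K$ be non-zero. A triple $(a, b, c)$ of silent elements of $O_K$ is \emph{suitable for $\kappa$} if
\begin{itemize}
\item[$(P1)$] $b - a = \kappa c z^\ell$ for some integer $z \geq 1$;
\item[$(P2)$] $a$, $b$ and $c$ have the same class in $K_v^\ast/K_v^{\ast \ell}$ for each $v \in S(\kappa)$;
\item[$(P3)$] $a/b \notin K^{\ast \ell}$.
\end{itemize}
\end{mydef}

\begin{theorem}
\label{tFirst}
Let $\kappa$ be an auxiliary twist and let $(a, b, c)$ be suitable for $\kappa$. Then $t := (b - a)(ab)^g$ satisfies $\rk J_t(L) = \rk J_t(K) > 0$.
\end{theorem}

\begin{proof}
By $(P1)$ we have $t = \kappa u$ with $u := c (ab)^g z^\ell$. By $(P2)$, the class of $u$ at each $v \in S(\kappa)$ is that of $c^{2g + 1} = c^\ell$, so it is trivial. Since $a, b, c$ are silent, we have $\ell \mid w(u)$ whenever $\sigma w \neq w$. Lemma \ref{lSilent} now gives $\Sel(t) \subseteq \Sel(\kappa) = 1$. The two ranks are therefore equal by Lemma \ref{lRank}.

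The point $P := (ab, a(ab)^g)$ lies on $C_t$, because $y(P) + t = b(ab)^g$. By Lemma \ref{lDelta}$(a)$ we have $\delta(P) = a^{g + 1} b^g$. The square of this class is $a/b$, so $\delta(P) \neq 1$ by $(P3)$. At the split prime $\fq_0$ from $(K1)$, the element $a^{g + 1} b^g$ is a unit, while the valuation of $t$ is $1$ modulo $\ell$. Hence $t \notin K^{\ast \ell}$ and $\delta(P) \notin \langle t \rangle$. By Lemma \ref{lTorsion}, the point $P$ has infinite order.
\end{proof}

It remains to show that suitable triples and auxiliary twists exist.

\subsection{Application of additive combinatorics}
We use the following fact, which is Theorem \ref{tSarkozy}. If $N \geq 2$ and no two elements of $A \subseteq \{1, \dots, N\}$ differ by the $\ell$-th power of a positive integer, then
\begin{equation}
\label{eSarkozy}
|A| \ll_\ell N (\log N)^{-3/5}.
\end{equation}

\begin{theorem}
\label{tSuitable}
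Every non-zero $\kappa \in O_K$ has a suitable triple.
\end{theorem}

\begin{proof}
Put $n := [K : \Q]$ and fix a norm $\|\cdot\|$ on the real vector space $K \otimes_\Q \R$. Let $\mathcal{I}$ be the set of squarefree silent ideals. The inert primes have Dirichlet density $1/2$, so
\begin{equation}
\label{eEuler}
\sum_{\fa \in \mathcal{I}} (\Nm \fa)^{-s} = \prod_{\fp \text{ inert}} \left(1 + (\Nm \fp)^{-s}\right) = (s - 1)^{-1/2 + o(1)} \quad \text{as } s \to 1^+.
\end{equation}
For each ideal class that meets $\mathcal{I}$, fix a silent ideal $\fb$ in the inverse class; a suitable power of a silent ideal in the given class will do. For each $\fa \in \mathcal{I}$ in that class, choose a generator $\gamma(\fa)$ of $\fa \fb$. It is silent, and by Dirichlet's unit theorem we can arrange that $\|\gamma(\fa)\| \ll (\Nm \fa)^{1/n}$.

Split $\mathcal{I}$ into finitely many parts according to the ideal class of $\fa$ and the classes of $\gamma(\fa)$ in $K_v^\ast/K_v^{\ast \ell}$ for $v \in S(\kappa)$. There is a part $\mathcal{I}'$ for which the estimate
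\begin{equation}
\label{eFalse}
\#\{\fa \in \mathcal{I}' : \Nm \fa \leq X\} \ll X (\log X)^{-3/5} \qquad (X \geq 2)
\end{equation}
is \emph{false}. Indeed, partial summation would otherwise bound the sum in \eqref{eEuler} by $O((s - 1)^{-2/5})$.

Put $\mathcal{A} := \gamma(\mathcal{I}')$. Any three elements of $\mathcal{A}$ satisfy $(P2)$. If $\fa, \fa' \in \mathcal{I}'$ are distinct, then $\gamma(\fa)/\gamma(\fa')$ generates $\fa/\fa'$, which is not an $\ell$-th power because $\fa$ and $\fa'$ are squarefree. So $\gamma$ is injective on $\mathcal{I}'$, and any two distinct elements of $\mathcal{A}$ satisfy $(P3)$.

Fix $c \in \mathcal{A}$, put $h := \kappa c$, and suppose that no $a, b \in \mathcal{A}$ satisfy $(P1)$. Then \eqref{eSarkozy} gives
\[
\#\{1 \leq j \leq N : x + jh \in \mathcal{A}\} \ll N (\log N)^{-3/5}
\]
uniformly in $x \in O_K$. Sum this over the $O(N^n)$ elements $x \in O_K$ with $\|x\| \leq (1 + \|h\|) N$. Every $a \in \mathcal{A}$ with $\|a\| \leq N$ is counted once for each $j$, so
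\[
\#\{a \in \mathcal{A} : \|a\| \leq N\} \ll N^n (\log N)^{-3/5}.
\]
Taking $N = \lceil C X^{1/n} \rceil$ for a large constant $C$ yields \eqref{eFalse}, a contradiction. Hence some $a, b \in \mathcal{A}$ satisfy $(P1)$. They are distinct, so $(a, b, c)$ is suitable.
\end{proof}

\subsection{Construction of an auxiliary twist}
The last ingredient is essentially a case of \cite[Theorem 4]{Yu}. We prove it by the method of Mazur--Rubin \cite{MR}, in which one new prime removes a given Selmer class.

\begin{theorem}
\label{tAux}
An auxiliary twist exists.
\end{theorem}

\begin{proof}
Fix a prime $\fq_0$ of $K$ that splits in $L$. Among all $\kappa \in O_K$ with valuation $1$ at $\fq_0$, choose one for which $|\Sel(\kappa)|$ is minimal. Suppose that there is a non-trivial $\eta \in \Sel(\kappa)$.

The primes of $L$ fixed by $\sigma$ have density zero. So the Chebotarev density theorem for $L(\eta^{1/\ell})/L$ gives a prime $w \neq \sigma w$, not above $S(\kappa)$, at which $\eta$ is locally non-trivial. Thus $\eta$ generates $W_w(\kappa) = U_w$. Let $\fq$ be the prime of $K$ below $w$.

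Choose an ideal $\fm$, whose set of prime factors is $S(\kappa)$, such that $u \equiv 1 \bmod \fm$ implies $u \in K_v^{\ast \ell}$ for all $v \in S(\kappa)$. Let $H$ be the ray class field of $K$ modulo $\fm$. In the abelian group $\Gal(HL/K)$, pick $\tau$ restricting to $\sigma$. Since $\fq$ splits in $L$, the element $(\tau \Frob_\fq)^{-1}$ also restricts to $\sigma$. By the Chebotarev density theorem, these two elements are the Frobenius elements of primes $\fp_1, \fp_2 \notin S(\kappa)$. Both primes are inert in $L$, and
\[
\fq \fp_1 \fp_2 = (u) \quad \text{for some } u \equiv 1 \bmod \fm.
\]

Let $\xi \in \Sel(\kappa u)$. By Lemma \ref{lSilent}, we have $\xi \in W_{w'}(\kappa)$ for all primes $w' \notin \{w, \sigma w\}$. At these primes $(\xi, \eta)_{w'} = 1$ by Lemma \ref{lDelta}$(b)$. Since $\sigma$ fixes $\zeta$ and inverts both $\xi$ and $\eta$, we also have $(\xi, \eta)_{\sigma w} = (\xi, \eta)_w$. All infinite places of $L$ are complex, so Hilbert reciprocity gives $(\xi, \eta)_w^2 = 1$, and hence $(\xi, \eta)_w = 1$.

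As $\eta$ generates $U_w$, this means that $\ell \mid w(\xi)$. But $\xi \in W_w(\kappa u) = \langle \kappa u \rangle$ and $w(\kappa u) = 1$. So $\xi$ is locally trivial at $w$, and therefore also at $\sigma w$. It follows that $\xi \in \Sel(\kappa)$ and $\xi \neq \eta$. We have shown that $\Sel(\kappa u) \subsetneq \Sel(\kappa)$. Since $u$ is a unit at $\fq_0$, this contradicts the choice of $\kappa$.
\end{proof}

Theorems \ref{tAux}, \ref{tSuitable} and \ref{tFirst} together prove Theorem \ref{tRelative}.

\appendix

\section{Additive combinatorics}
\label{sApp}
Let $D(N)$ be the largest value of $|A|/N$ over the sets $A \subseteq \{1, \dots, N\}$ in which no two elements differ by the $\ell$-th power of a positive integer. In this appendix all implied constants depend only on the odd prime $\ell$.

\begin{theorem}
\label{tSarkozy}
We have $D(N) \ll (\log N)^{-3/5}$ for $N \geq 2$.
\end{theorem}

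This is not new: Balog--Pelik\'an--Pintz--Szemer\'edi \cite{BPPS} save every power of $\log N$. The weak bound that we need follows quickly from the $L^2$ density increment method, which goes back to S\'ark\"ozy \cite{Sar}. We include the argument to show how little analysis is involved.

Write $e(x) := e^{2 \pi i x}$ and $Z := N^{1/\ell}$, and define
\[
T(\alpha) := \sum_{1 \leq z \leq Z} \ell z^{\ell - 1} e(\alpha z^\ell), \qquad
S(q, a) := \sum_{z = 1}^q e(a z^\ell/q), \qquad
\omega(q) := \max_{\gcd(a, q) = 1} \frac{|S(q, a)|}{q}.
\]
We use two textbook facts.
\begin{itemize}
\item \emph{Gauss sums} \cite[Lemma 2.10, Lemma 4.3, Theorem 4.2]{Vaughan}. The function $\omega$ is multiplicative, $\omega(p) \ll p^{-1/2}$ for primes $p$, and $\omega(q) \ll q^{-1/\ell}$ for all $q$.
\item \emph{Weyl's inequality} \cite[Lemma 2.4]{Vaughan}. If $\gcd(a, q) = 1$ and $|\alpha - a/q| \leq q^{-2}$, then
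\[
\sum_{1 \leq z \leq Y} e(\alpha z^\ell) \ll_\epsilon Y^{1 + \epsilon} \left(q^{-1} + Y^{-1} + q Y^{-\ell}\right)^{2^{1 - \ell}}.
\]
\end{itemize}

\begin{lemma}
\label{lSums}
\begin{itemize}
\item[(a)] The series $\sum_q \omega(q)^{5/2}$ converges.
\item[(b)] There is $\nu = \nu(\ell) > 0$ such that for each $\alpha \in \R$ there is a reduced fraction $a/q$ with
\[
T(\alpha) \ll \frac{N \omega(q)}{1 + N |\alpha - a/q|} + N^{1 - \nu}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $p \neq \ell$, $p \nmid a$ and $j \geq 2$. The terms of $S(p^j, a)$ with $p \nmid z$ cancel in each residue class modulo $p^{j - 1}$, so $\omega(p^j) \leq 1/p$. Use this for $2 \leq j \leq \ell$, and use $\omega(p^j) \ll p^{-j/\ell}$ when $j > \ell$ or $p = \ell$. We obtain $\sum_{j \geq 1} \omega(p^j)^{5/2} \ll p^{-5/4}$ for all $p$, which proves $(a)$.

For $(b)$, Dirichlet's approximation theorem gives $\alpha = a/q + \beta$ with $\gcd(a, q) = 1$, $q \leq N Z^{-1/4}$ and $q N |\beta| \leq Z^{1/4}$. Suppose that $q > Z^{1/4}$. The bound in Weyl's inequality increases with $Y$, and at $Y = Z$ it saves a fixed power of $Z$. Partial summation then gives $T(\alpha) \ll N^{1 - \nu}$. Suppose instead that $q \leq Z^{1/4}$. We have $\sum_{1 \leq z \leq Y} e(a z^\ell/q) = Y S(q, a)/q + O(q)$, so partial summation gives
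\[
T(\alpha) = \frac{S(q, a)}{q} \int_0^N e(\beta x) \, dx + O\left(q (1 + N |\beta|) Z^{\ell - 1}\right).
\]
The integral is $O(N/(1 + N |\beta|))$ and the error term is $O(N Z^{-3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tSarkozy}]
Suppose that $D(N) (\log N)^{3/5}$ is unbounded. Then there are arbitrarily large $N$ at which it exceeds $1$ and all of its earlier values. Take such an $N$, and put $\lambda := \log N$ and $\rho := D(N)$. Thus
\begin{equation}
\label{eRecord}
\rho \geq \lambda^{-3/5}, \qquad D(M) \leq \rho \, (\lambda/\log M)^{3/5} \quad \text{for } 2 \leq M \leq N.
\end{equation}
Let $A$ attain $D(N)$. Define $f := \mathbf{1}_A - \rho \mathbf{1}_{\{1, \dots, N\}}$ on $\Z$, and let $\hat{f}(\alpha) := \sum_x f(x) e(\alpha x)$.

\medskip
\noindent \emph{Step 1: $\hat{f}$ has large mass near the fractions with some fixed small denominator.}
By orthogonality,
\[
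\int_0^1 |\hat{f}(\alpha)|^2 T(\alpha) \, d\alpha = \sum_{1 \leq z \leq Z} \ell z^{\ell - 1} \sum_x f(x) f(x + z^\ell).
\]
Expand the product. The term with two factors $\mathbf{1}_A$ vanishes by the assumption on $A$. For the others we use $\sum_{1 \leq z^\ell \leq Y} \ell z^{\ell - 1} = Y + O(N/Z)$ for $0 \leq Y \leq N$. Up to an error $O(N^2/Z)$, the right hand side is
\[
-\rho \sum_{x \in A} (N - x) - \rho \sum_{x \in A} x + \frac{\rho^2 N^2}{2} = -\frac{\rho^2 N^2}{2}.
\]
Since $\int_0^1 |\hat{f}|^2 \leq \rho N$, those $\alpha$ with $|T(\alpha)| \leq \rho N/4$ contribute at most $\rho^2 N^2/4$ in absolute value. So for large $N$ the set $B$ of the remaining $\alpha \in [0, 1]$ satisfies
\[
\int_B |\hat{f}|^2 |T| \gg \rho^2 N^2.
\]
For $\alpha \in B$ the term $N^{1 - \nu}$ in Lemma \ref{lSums}$(b)$ is negligible, so there is a fraction $a/q$ with
\[
\rho N \ll |T(\alpha)| \ll \frac{N \omega(q)}{1 + N |\alpha - a/q|}.
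\]
In particular $\omega(q) \gg \rho$, $q \ll \rho^{-\ell}$ and $N |\alpha - a/q| \ll \rho^{-1}$. For large $N$, it follows from \eqref{eRecord} that $q \leq \lambda^\ell$ and that $\alpha$ lies in
\[
\mathfrak{M}_q := \{\alpha \in [0, 1] : |\alpha - a/q| \leq \lambda/N \text{ for some } a \in \Z\}.
\]
We conclude that
\[
\rho^2 N \ll \sum_{\substack{q \leq \lambda^\ell \\ \omega(q) \gg \rho}} \omega(q) \int_{\mathfrak{M}_q} |\hat{f}|^2 \ll \rho^{-3/2} \sum_{q \leq \lambda^\ell} \omega(q)^{5/2} \int_{\mathfrak{M}_q} |\hat{f}|^2.
\]
By Lemma \ref{lSums}$(a)$, some $q \leq \lambda^\ell$ therefore satisfies
\begin{equation}
\label{eMass}
\int_{\mathfrak{M}_q} |\hat{f}|^2 \gg \rho^{7/2} N.
\end{equation}

\medskip
\noindent \emph{Step 2: this makes $A$ too dense on a progression with difference $q^\ell$.}
Put $M := \lfloor N/\lambda^{\ell^2 + 3} \rfloor$, so that $M q^\ell \leq N/\lambda^3$. For $x \in \Z$ define
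\[
F(x) := \frac{1}{M} \sum_{j = 1}^M f(x + j q^\ell), \qquad G(x) := \frac{1}{M} \sum_{j = 1}^M \mathbf{1}_A(x + j q^\ell).
\]
If $\alpha \in \mathfrak{M}_q$ and $1 \leq j \leq M$, then $e(\alpha j q^\ell) = 1 + O(\lambda^{-2})$. Hence $|\hat{F}| \geq |\hat{f}|/2$ on $\mathfrak{M}_q$, and Parseval's identity turns \eqref{eMass} into
\begin{equation}
\label{eLower}
\sum_x F(x)^2 \gg \rho^{7/2} N.
\end{equation}
On the other hand, no two elements of $\{1 \leq j \leq M : x + j q^\ell \in A\}$ differ by a positive $\ell$-th power. So $0 \leq G(x) \leq D(M)$, and clearly $\sum_x G(x) = \rho N$. Apart from $O(N/\lambda^3)$ values of $x$, we have $F(x) = G(x) - \rho$ if $1 \leq x \leq N$, and $F(x) = G(x) = 0$ otherwise. Both functions are bounded by $1$, so
\[
\sum_x F(x)^2 = \sum_x G(x)^2 - \rho^2 N + O(N/\lambda^3) \leq (D(M) - \rho) \rho N + O(N/\lambda^3).
\]
Since $\log M = \lambda - O(\log \lambda)$, the inequalities \eqref{eRecord} bound this from above by $O(\rho^2 N \lambda^{-1} \log \lambda)$. Comparing with \eqref{eLower} gives
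\[
\lambda^{-9/10} \leq \rho^{3/2} \ll \lambda^{-1} \log \lambda,
\]
which is false for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHS}
L. Alp\"oge, M. Bhargava, W. Ho and A. Shnidman. Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field. \emph{Invent. Math.} 243 (2026), 1129--1139.

\bibitem{BPPS}
A. Balog, J. Pelik\'an, J. Pintz and E. Szemer\'edi. Difference sets without $\kappa$th powers. \emph{Acta Math. Hungar.} 65 (1994), 165--187.

\bibitem{CPZ}
G. Cornelissen, T. Pheidas and K. Zahidi. Division-ample sets and the Diophantine problem for rings of integers. \emph{J. Th\'eor. Nombres Bordeaux} 17 (2005), 727--735.

\bibitem{DPR}
M. Davis, H. Putnam and J. Robinson. The decision problem for exponential diophantine equations. \emph{Ann. of Math.} 74 (1961), 425--436.

\bibitem{Denef}
J. Denef. Diophantine sets over algebraic integer rings. II. \emph{Trans. Amer. Math. Soc.} 257 (1980), 227--236.

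\bibitem{DL}
J. Denef and L. Lipshitz. Diophantine sets over some rings of algebraic integers. \emph{J. London Math. Soc.} 18 (1978), 385--391.

\bibitem{Eis}
K. Eisentr\"ager. \emph{Hilbert's tenth problem and arithmetic geometry.} PhD thesis, University of California, Berkeley, 2003.

\bibitem{Fur}
H. Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. \emph{J. Analyse Math.} 31 (1977), 204--256.

\bibitem{NF}
\emph{Hilbert's tenth problem over number fields.} Preprint, arXiv:2612.08971.

\bibitem{Kai}
W. Kai. Linear patterns of prime elements in number fields. arXiv:2306.16983.

\bibitem{KP}
P. Koymans and C. Pagano. Hilbert's tenth problem via additive combinatorics. arXiv:2412.01768.

\bibitem{KPsurvey}
P. Koymans and C. Pagano. Hilbert's tenth problem for finitely generated rings. arXiv:2602.04468.

\bibitem{Ma}
Yu. Matiyasevich. The Diophantineness of enumerable sets. \emph{Dokl. Akad. Nauk SSSR} 191 (1970), 279--282.

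\bibitem{MR}
B. Mazur and K. Rubin. Ranks of twists of elliptic curves and Hilbert's tenth problem. \emph{Invent. Math.} 181 (2010), 541--575.

\bibitem{MRS}
B. Mazur, K. Rubin and A. Shlapentokh. Existential definability and diophantine stability. \emph{J. Number Theory} 254 (2024), 1--64.

\bibitem{Milne}
J. S. Milne. \emph{Arithmetic duality theorems.} Second edition, BookSurge, 2006.

\bibitem{Mitsui}
T. Mitsui. On the Goldbach problem in an algebraic number field. I, II. \emph{J. Math. Soc. Japan} 12 (1960), 290--372.

\bibitem{OAI}
OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Poonen}
B. Poonen. Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers. In \emph{Algorithmic number theory (ANTS V)}, Springer, 2002, 33--42.

\bibitem{Sar}
A. S\'ark\"ozy. On difference sets of sequences of integers. I, III. \emph{Acta Math. Acad. Sci. Hungar.} 31 (1978), 125--149 and 355--386.

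\bibitem{Schaefer}
E. F. Schaefer. Computing a Selmer group of a Jacobian using functions on the curve. \emph{Math. Ann.} 310 (1998), 447--471.

\bibitem{Shl}
A. Shlapentokh. Elliptic curves retaining their rank in finite extensions and Hilbert's tenth problem for rings of algebraic numbers. \emph{Trans. Amer. Math. Soc.} 360 (2008), 3541--3555.

\bibitem{Vaughan}
R. C. Vaughan. \emph{The Hardy--Littlewood method.} Second edition, Cambridge University Press, 1997.

\bibitem{Yu}
M. Yu. Selmer ranks of twists of hyperelliptic curves and superelliptic curves. \emph{J. Number Theory} 160 (2016), 148--185.

\bibitem{Zywina}
D. Zywina. Rank one elliptic curves and rank stability. arXiv:2505.16960.

\end{thebibliography}

\end{document}
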